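# Principal groupoid models for ultragraph C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ultragraph C\*-algebra is the C\*-algebra of a principal ample groupoid if and only if the ultragraph satisfies Condition (K). We also determine exactly which ultragraph C\*-algebras contain a C\*-diagonal, and show that a twist can be unavoidable. As a by-product, every UCT Kirchberg algebra has a principal ample groupoid model.

## 1. Introduction

Graphs and ultragraphs are countable and may have sinks. Groupoids are second countable, locally compact, Hausdorff and étale. A groupoid is *ample* if its unit space is totally disconnected, and *principal* if all its isotropy groups are trivial. C\*-diagonals in separable C\*-algebras correspond to presentations $C_r^*(G,\Sigma)$ with $G$ principal and $\Sigma$ a twist [Ku1, Re2].

### Previous results

Marrero and Muhly [MM] presented the C\*-algebra of an ultragraph $\mathcal G$ without sinks by an amenable ample groupoid. It is *essentially* principal exactly when $\mathcal G$ satisfies Condition (K). De Castro, Gonçalves and van Wyk [CGW] corrected the unit space and extended the presentation to all ultragraphs. This groupoid has nontrivial isotropy as soon as $\mathcal G$ has a cycle.

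Principal models have been studied mainly for simple algebras.

- Diagonals with Cantor spectrum exist in $\mathcal O_2$ (Sibbel–Winter [SW]), and in $\mathcal O_k$ for $k<\infty$ and some other Kirchberg algebras (Evington–Sibbel [ES1]; see also [BCSS]).
- Every UCT Kirchberg algebra has a principal model with finite-dimensional unit space (Evington–Sibbel [ES2, ES3]; see also [X1]).
- Nontrivial unital essential extensions of $C(\mathbb T)$ by the compact operators $\mathcal K$ have no C\*-diagonal [X2].

### New results

Let $\mathcal C$ be the class of separable C\*-algebras that have an approximate unit of projections and are stably isomorphic to $C^*(E)$ for some row-finite graph $E$. It contains all graph, Exel–Laca and ultragraph algebras, and $E$ can be constructed explicitly from the ultragraph [KMST, DT].

**Theorem A.** For $A\in\mathcal C$ the following are equivalent.

1. $A\cong C_r^*(G)$ for an amenable principal ample groupoid $G$.
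2. $A$ has a C\*-diagonal with totally disconnected spectrum.
3. $A$ has real rank zero.

For an ultragraph algebra $A=C^*(\mathcal G)$, these hold if and only if $\mathcal G$ satisfies Condition (K).

We read paths from left to right, so that $s_f^*s_f=p_{r(f)}$. A *loop* is a cycle of length one. A vertex is *rich* if it is the base of at least two first-return paths. A strongly connected component containing a cycle either consists of rich vertices or is a single cycle, which we call *lonely*. Condition (K) says that there are no lonely cycles.

For a lonely cycle $c$, let $H_c$ be the hereditary set generated by the rich vertices reachable from $c$.

**Condition (D).** For every lonely cycle $c$, every path that starts with an exit of $c$, and is infinite or ends at a sink, meets $H_c$.

**Theorem B.** Let $A\in\mathcal C$ be stably isomorphic to $C^*(E)$, with $E$ row-finite. The following are equivalent.

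1. $A$ has a C\*-diagonal.
2. Whenever $I\subset I'$ are ideals of $A$ with $I'/I$ Morita equivalent to $C(\mathbb T)$, every densely finite lower semicontinuous trace on $I$ annihilates the image of the index map $K_1(I'/I)\to K_0(I)$.
3. $E$ satisfies Condition (D).

**Theorem C.** Every UCT Kirchberg algebra is the C\*-algebra of a principal ample groupoid. In particular, every unital one, including $\mathcal O_\infty$, has a C\*-diagonal with Cantor spectrum.

Proposition 5.1 gives a three-vertex graph whose algebra has a C\*-diagonal but no untwisted principal model.

The algebras in $\mathcal C$ can have infinitely many ideals, with both finite and infinite subquotients. So, unlike [ES3], we cannot identify a model by the Kirchberg–Phillips theorem. Instead we remove periodic points by normalizer-preserving endomorphisms that are almost inner. Inductive limits of Cartan pairs were developed by Barlak and Li (see [Li]). The slow homotopy in §3.3 is in the spirit of Berg's technique and of Rørdam's work on Cuntz algebras [Rø].

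## 2. Free pairs

Let $D$ be an abelian C\*-subalgebra of a separable C\*-algebra $A$, containing an approximate unit of $A$. A *normalizer* is an element $n$ with $nDn^*\cup n^*Dn\subset D$. Following [Ku1], it is *free* if $n^2=0$. In that case $n^*n$ and $nn^*$ are orthogonal elements of $D$. Hence $nDn=0$, and by Cauchy–Schwarz every state that restricts to a character of $D$ vanishes on $n$.

Call $(A,D)$ a *free pair* if $D$ and the free normalizers span a dense subspace of $A$. Extending characters to states shows that $\|d\|\le\|d+\sum n_i\|$ for $d\in D$ and free normalizers $n_i$. So $d+\sum n_i\mapsto d$ defines a conditional expectation $\Phi:A\to D$. The only state extending a character $\chi$ of $D$ is $\chi\circ\Phi$.

Call a free pair *ample* if there is a $*$-semigroup $N_0$ of normalizing partial isometries, with dense span, such that $\Phi(n)$ is a projection for all $n\in N_0$. We may enlarge $N_0$ to contain all projections of $D$.

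Every C\*-diagonal gives a free pair. A principal ample groupoid gives an ample one, using the indicator functions of compact open bisections.

**Lemma 2.1.** Let $(A,D)$ be a free pair in which every nonzero ideal of $A$ meets $D$ nontrivially. Then $D$ is a C\*-diagonal. If the pair is ample, its groupoid is ample and its twist is trivial.

*Proof.* For each normalizer $n$ we have $\Phi(n^*an)=n^*\Phi(a)n$, as one checks for $a\in D$ and for free normalizers $a$. So $\{a:\Phi(a^*a)=0\}$ is a two-sided ideal meeting $D$ trivially. Thus $\Phi$ is faithful and $D$ is a diagonal in Kumjian's sense.

In the ample case, $D=\Phi(A)$ is generated by projections. View the elements of $N_0$ as sections of the line bundle of the twist. They have modulus one on their supports, which are open bisections covering the groupoid. If $n(g),n'(g)\neq0$, then $\Phi(n^*n')(s(g))=n(g)^*n'(g)$ has modulus one, and so equals $1$. Hence $n(g)=n'(g)$. The elements of $N_0$ therefore glue to a continuous multiplicative section, which trivializes the twist. ∎

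We also use the following standard fact.

**(Id)** If $C_r^*(G,\Sigma)$ is nuclear and $G$ is principal, then $G$ is amenable [Ta]. Ideals then correspond to open invariant sets of units, and subquotients to reductions of $(G,\Sigma)$ [Re1].

## 3. Removing isotropy

Throughout this section, $A$ is generated by a C\*-subalgebra $M$ and countably many nonzero partial isometries $s_f$. We assume:

- **(H1)** $(M,D)$ is a free pair, and $e_f=s_fs_f^*$ and $Q_f=s_f^*s_f$ lie in $D$.
- **(H2)** $e_fMe_f=\mathbb Ce_f$, and $e_fMe_g=0$ for $f\ne g$.
- **(H3)** If $s_f'\in A$ are partial isometries with the same range and source projections as the $s_f$, then some endomorphism of $A$ fixes $M$ and sends each $s_f$ to $s_f'$.

A *letter of type $f$* is a projection $x=v_xv_x^*$, where $v_x\in M$ is a normalizer with $v_x^*v_x=e_f$. By (H2), letters are minimal projections of $M$, distinct letters are orthogonal, and $v_x$ is unique up to a scalar. Fix the $v_x$, taking $v_{e_f}=e_f$, and taking $v_x\in N_0$ in the ample case.

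The $v_x$ of type $f$ form an orthonormal basis of the Hilbert space $Me_f$. For a normalizer $n\in M$, either $nv_x=0$ or
$$nv_x=\lambda_xv_{\theta(x)},\tag{1}$$
where $\lambda_x$ is a scalar and $\theta$ is a type-preserving partial injection of the letters. If $n\in N_0$, then $\lambda_x=1$.

For $x$ of type $f$, put $s_x=v_xs_f$ and $Q_x=Q_f$. A *path* is a word $\mu=x_1\cdots x_k$ with $x_{j+1}\le Q_{x_j}$ for all $j<k$. It is *closed at $x_1$* if also $x_1\le Q_{x_k}$. Put $s_\mu=s_{x_1}\cdots s_{x_k}$ and $s_\emptyset=1$. This product is zero for words that are not paths. Our last assumption is:

- **(H4)** If there is a closed path at $x$, then there are two distinct closed paths of equal length at $x$.

**Theorem 3.1.** Under (H1)–(H4) there is a free pair $(A,D')$ with $D\subset D'$. It can be taken ample if $(M,D)$ is ample.

### 3.1. Monomials

A *monomial* is an element $s_\mu ns_\nu^*$, with $n$ a normalizer of $D$ in $M$. By (1) and the relation $s_x^*s_y=\delta_{x,y}Q_x$, the monomials form a $*$-semigroup with dense span. The same relations show that
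$$D_A=\overline{\operatorname{span}}\{s_\mu ds_\mu^*:d\in D\}$$
is abelian and is normalized by the monomials.

Let $\mathcal N$ be the set of *orthogonal sums* of monomials, that is, finite sums $\sum m_i$ with $m_i^*m_j=m_im_j^*=0$ for $i\neq j$. It is a $*$-semigroup of normalizers of $D_A$. In the ample case, define $\mathcal N_0$ in the same way using only $n\in N_0$. It is a $*$-semigroup of partial isometries.

The *cylinders* $P_\mu=s_\mu s_\mu^*$, for nonempty paths $\mu$, are pairwise nested or orthogonal. If $\mu x$ is a path, then $P_\mu-P_{\mu x}=s_\mu(s_\mu^*s_\mu-x)s_\mu^*$. So the Boolean ring generated by the cylinders lies in $\mathcal N$, and in $\mathcal N_0$ in the ample case.

Put
$$V=\overline{\operatorname{span}}\big(D_A\cup\{n\in\mathcal N:n^2=0\}\big).$$
Then $V^*=V$, and $nVn^*\subset V$ for $n\in\mathcal N$.

For a closed path $\gamma$ at $x$, put $S_\gamma=s_\gamma x$. This is an isometry of $xAx$ with range projection $P_{\gamma x}$.

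### 3.2. One closed path

**Lemma 3.2.** Let $\gamma$ be closed at $x$, let $S=S_\gamma$, and let $K\ge1$ and $\eta>0$. There is a copy of $\mathcal O_\infty$ with unit $x$, containing $S$ and unitaries $u,w$ such that:

1. $u\in\mathcal N$ (and $u\in\mathcal N_0$ in the ample case), and $(Su)^k\in V$ for $1\le k\le K$;
2. $w(x-SS^*)=x-SS^*$ and $\|Suw-wS\|<\eta$.

*Proof.* By (H4), some closed path $\delta$ at $x$ is not an initial segment of $\gamma^\infty$. Delete initial copies of $\gamma$ from $\delta$ as long as $\delta x$ begins with $\gamma x$. Then $P_{\gamma x}P_{\delta x}=0$. So the isometries $T_j=S_\delta^{j-1}S$, for $j\ge1$, generate a copy of $\mathcal O_\infty$. We write $1$ for its unit $x$.

Let $\mathcal B$ be the Boolean algebra generated by the projections $T_\alpha T_\alpha^*$, with $\alpha$ a multi-index. Let $\mathcal T$ be the $*$-semigroup of orthogonal sums of elements $T_\alpha dT_\beta^*$ with $d\in\mathcal B$. It lies in $\mathcal N$, and in $\mathcal N_0$ in the ample case.

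Each nonzero element of $\mathcal B$ properly dominates some $T_\alpha T_\alpha^*$, and hence a $\mathcal T$-equivalent copy of any other element. As in [Cu], the $\mathcal T$-classes of nonzero elements of $\mathcal B$ thus form an abelian semigroup in which $a+y=b$ is always solvable. So they form a group.

Take $p>K$. Put $a_j=T_jT_j^*$ for $j<p$ and $a_p=1-\sum_{j<p}a_j$. Then
$$X=T_2a_1+\dots+T_pa_{p-1}+T_1a_p\in\mathcal T$$
is a proper isometry. The range of $X^ka_j$ lies under $a_{j+k}$, with indices mod $p$. Hence $X^k=\sum_jX^ka_j\in V$ for $1\le k\le K$.

Put $q=1-SS^*$. Both $q$ and $1-XX^*$ represent the zero of the group. So there is $y\in\mathcal T$ with $y^*y=1-XX^*$ and $yy^*=q$. Then $z=SX^*+y\in\mathcal T$ is a unitary with $zX=S$. With $u=z^*$ we get $Su=zXz^*$, which proves the first assertion.

The proper isometries $S$ and $Su$ define unital embeddings of the Toeplitz algebra in $\mathcal O_\infty$. They have the same $KK$-class, since the unital inclusion of $\mathbb C$ in the Toeplitz algebra is a $KK$-equivalence. By Kirchberg's uniqueness theorem [Ga, Theorem B], unital embeddings of a separable nuclear algebra in a unital Kirchberg algebra with the same $KK$-class are approximately unitarily equivalent. So there is a unitary $w'$ with $w'Sw'^*$ as close to $Su$ as we wish.

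Since $S$ and $Su$ have the same range, a small perturbation makes $w'$ commute with $q$. The unitary group of $q\mathcal O_\infty q$ is connected [Cu]. Choose in it $g_0=w'q,\ g_1,\dots,g_m=q$ with consecutive terms very close. The unitary
$$g=\sum_{j<m}S^jg_jS^{*j}+S^mS^{*m}$$
satisfies $\|[g,S]\|\le\max_j\|g_{j+1}-g_j\|$. Then $w=w'g^*$ satisfies the second assertion. ∎

### 3.3. An almost inner endomorphism

**Proposition 3.3.** Let $\mathcal F\subset A$ be finite, let $\mathcal M$ be a finite set of monomials, and let $\varepsilon>0$. There are an endomorphism $\varphi$ of $A$ and a unitary $W$ in the unitization of $A$ such that:

1. $\varphi$ fixes $M$ and preserves $D_A$ and $\mathcal N$ (and $\mathcal N_0$ in the ample case);
2. $\varphi(\mathcal M)\subset V$;
3. $W$ commutes with $D$, and $\|\varphi(a)-WaW^*\|<\varepsilon$ for $a\in\mathcal F$.

*Proof.* **Step 1: reduction to closed paths.** Any $\varphi$ with the first property preserves $V$. Consider a monomial $s_\mu ns_\nu^*$. If $\mu=\nu$, it lies in $V$ because $(M,D)$ is a free pair. If neither word extends the other, it has square zero.

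Otherwise, after taking adjoints if necessary, it equals $s_\nu(s_\sigma n)s_\nu^*$ for a nonempty path $\sigma$. Let $x$ be the first letter of $\sigma$. Then $s_\sigma n(1-x)$ is a monomial of square zero. By (1), the remaining part $s_\sigma nx$ is zero or a scalar multiple of
$$(v_xv_y^*)(s_{\sigma'}y)(v_xv_y^*)^*.$$
Here $y=\theta(x)$, and $\sigma'$ is $\sigma$ with its first letter replaced by $y$. The element $s_{\sigma'}y$ is zero unless $\sigma'$ is closed, in which case it is $S_{\sigma'}$.

For a cyclic rotation of a closed path we have $S_{\beta\alpha}=m^*S_{\alpha\beta}m$, where $m=s_\alpha\beta_1$ and $\beta_1$ is the first letter of $\beta$. Hence it suffices to arrange
$$\varphi(S_i^k)\in V\qquad(1\le i\le r,\ 1\le k\le K),\tag{2}$$
where $S_i=S_{\gamma_i}$ and $\gamma_1,\dots,\gamma_r$ are closed paths, none a proper power and no two cyclic rotations of each other. If $r=0$, take $\varphi=\mathrm{id}$ and $W=1$.

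**Step 2: definition of $\varphi$.** Let $n_i=|\gamma_i|$ and $\ell=\prod n_i$. Let $f_i$ be the type of the last letter of $\gamma_i$. Fix $\eta>0$ and take $u_i,w_i$ from Lemma 3.2.

In the $i$th copy of $\mathcal O_\infty$, choose Lipschitz paths of unitaries $c_i^0(\tau)$ and $c_i^1(\tau)$, for $\tau\ge0$, with
$$c_i^0(0)=w_i,\qquad c_i^1(0)=u_iw_i,\qquad c_i^0(\tau)=c_i^1(\tau)=1\quad(\tau\ge1).$$
Let $\Lambda$ be a common Lipschitz constant. Only now choose an integer $N\geq\ell$, and then a multiple $L\ge N+\ell$ of $\ell$. On the $i$th copy of $\mathcal O_\infty$ define
$$\rho_i(a)=S_i^{L/n_i}aS_i^{*L/n_i},\qquad R_i=\rho_i(1).$$
Then $R_i$ is the cylinder of the first $L+1$ letters of $\gamma_i^\infty$, and $S_i\rho_i(a)=\rho_i(S_ia)$.

Let $\Xi$ be the set of pairs $(i,\nu)$ such that $0\le|\nu|\le N$, the word $\nu\gamma_i$ is a path, and $\nu$ does not end with $\gamma_i$. By the choice of the $\gamma_i$, the infinite words $\nu\gamma_i^\infty$ for $(i,\nu)\in\Xi$ are distinct. They are $\ell$-periodic after position $N$, so they differ within their first $N+\ell$ letters. Therefore
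$$\text{the cylinders }s_\nu R_is_\nu^*,\ (i,\nu)\in\Xi,\text{ are pairwise orthogonal.}\tag{3}$$

Define
$$U_f=1+\sum_{i:\,f_i=f}\big(\rho_i(u_i)-R_i\big).$$
This unitary commutes with $Q_f$. By (H3) there is an endomorphism $\varphi$ fixing $M$ with $\varphi(s_f)=s_fU_f$. For a letter $x$ of type $f$, we get $\varphi(s_x)=s_xU_f$. This lies in $\mathcal N$, and in $\mathcal N_0$ in the ample case. The first assertion follows.

**Step 3: proof of (2).** Each $U_f$ commutes with all cylinders of length at most $L+1$. By induction on length, $\varphi$ fixes these cylinders. In particular $\varphi(R_i)=R_i$.

Apply (3) to the nonempty proper suffixes of $\gamma_i$. It shows that, in the product $\varphi(s_{\gamma_i})R_i$, only the last factor $U_f$ acts nontrivially. Thus $\varphi(S_i)R_i=\rho_i(S_iu_i)$, and so
$$\varphi(S_i^kR_i)=\rho_i\big((S_iu_i)^k\big)\in V\qquad(1\le k\le K).$$
Put $q_{i,j}=S_i^j(S_i^*S_i-S_iS_i^*)S_i^{*j}$. Then
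$$S_i^k-S_i^kR_i=\sum_{0\le j<L/n_i}S_i^kq_{i,j}.$$
Each summand lies in $\mathcal N$ and has square zero. This proves (2).

**Step 4: construction of $W$.** It suffices to prove the approximation for finitely many $s_f$ and finitely many normalizers $n\in M$.

Finite sums of letters form an approximate unit for the ideal of $M$ generated by the $e_f$. Taking convex combinations gives a quasicentral approximate unit. So there is a function $h$ from the letters to $[0,1]$ such that:

- $h=1$ outside a finite set;
- $h=0$ on the given $e_f$ and on all letters of the $\gamma_i$;
- $\sum_x(1-h(x))x$ commutes with each given $n$ to within $1/N$.

In the notation of (1), the last property gives
$$|\lambda_x|\,|h(x)-h(\theta(x))|\le1/N.\tag{4}$$

For a nonempty word $\nu=x_1\cdots x_k$, put $t(\nu)=k/N+\sum_jh(x_j)$. Put $\epsilon_i(\nu)=1$ if $x_k$ has type $f_i$, and $\epsilon_i(\nu)=0$ otherwise. Write $b_i^\epsilon(\tau)=\rho_i(c_i^\epsilon(\tau))-R_i$, and define
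$$Y(\tau)=\sum_{(i,\nu)\in\Xi,\ \nu\ne\emptyset}s_\nu\, b_i^{\epsilon_i(\nu)}\big(\tau+t(\nu)\big)\,s_\nu^*,$$
$$Z_x(\tau)=1+\sum_ib_i^{\epsilon_i(x)}(\tau)+Y(\tau),\qquad Z=1+\sum_ib_i^0(0)+Y(0).$$
The sums are finite, because only finitely many words have $t(\nu)<1$.

By (3), $Z$ and $Z_x(\tau)$ are unitaries, and $Z_x$ is $\Lambda$-Lipschitz. The function $Z_x$ depends only on the type $f$ of $x$. It commutes with $D$, equals $1$ for $\tau\ge1$, and satisfies $Z_x(0)=U_fZ$. Hence
$$W=1+\sum_xs_x\big(Z_x(t(x))-1\big)s_x^*$$
is a unitary commuting with $D$.

For each given $n$,
$$[n,W]=\sum_x\lambda_xs_{\theta(x)}\big(Z_x(t(x))-Z_x(t(\theta(x)))\big)s_x^*.$$
The summands have orthogonal ranges and orthogonal sources. So (4) gives $\|[n,W]\|\le\Lambda/N$.

Now expand $W-1$. Its terms are $s_\mu b_i^{\epsilon_i(\mu)}(t(\mu))s_\mu^*$, where $\mu=x\nu$ and $(i,\nu)\in\Xi$. Such a word $\mu$ ends with $\gamma_i$ only if $\mu=\gamma_i$. Terms with $|\mu|\geq N$ vanish, as do those for which $\mu\gamma_i$ is not a path. Consequently
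$$W-Z=\sum_i\Big(S_i\,b_i^1(n_i/N)\,S_i^*-b_i^0(0)\Big),$$
and the $i$th summand lies in $R_iAR_i$. Since $w_i-1=(w_i-1)S_iS_i^*$ in the $i$th copy of $\mathcal O_\infty$,
$$S_ib_i^1(0)S_i^*-b_i^0(0)=\rho_i\big((S_iu_iw_i-w_iS_i)S_i^*\big).$$
Thus $\|W-Z\|\le\eta+\Lambda\ell/N$.

For each given $f$, we have $Ws_f=s_fZ_{e_f}(1/N)$ and $\varphi(s_f)Z=s_fZ_{e_f}(0)$. Hence
$$\|Ws_f-\varphi(s_f)W\|\le\eta+\Lambda(\ell+1)/N.$$
The constant $\Lambda$ was fixed before $N$. Taking $\eta$ small and then $N$ large proves the third assertion. ∎

### 3.4. Proof of Theorem 3.1

Let $(a_j)$ be dense in $A$, and let $(b_j)$ be a sequence of monomials with dense span. We choose $\varphi_m,W_m$ inductively by Proposition 3.3. Write
$$\varphi_{k,m}=\varphi_{m-1}\circ\dots\circ\varphi_k,\qquad\alpha_m=\operatorname{Ad}(W_{m-1}\cdots W_1).$$
Each $\varphi_{k,m}(b_j)$ is a finite sum of monomials. So for all $j,k\le m$ we can require
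$$\varphi_{k,m+1}(b_j)\in V,\qquad\|\varphi_m(a)-W_maW_m^*\|<2^{-m}\quad\text{for }a=\varphi_{k,m}(\alpha_k(a_j)).$$

Let $\widehat A=\varinjlim(A,\varphi_m)$. The second condition shows that
$$\Theta(\varphi_{k,\infty}(a))=\lim_m\alpha_m^{-1}(\varphi_{k,m}(a))$$
defines an isometric $*$-homomorphism $\widehat A\to A$. It fixes $D$. For $k\ge j$, it sends $\varphi_{k,\infty}(\alpha_k(a_j))$ to within $2^{1-k}$ of $a_j$. So $\Theta$ is an isomorphism.

Let $\widehat D$ be the closure of $\bigcup_k\varphi_{k,\infty}(D_A)$. Every element of $\varphi_{k,\infty}(\mathcal N)$ normalizes $\widehat D$. By the first condition, $(\widehat A,\widehat D)$ is a free pair. Put $D'=\Theta(\widehat D)$.

Now suppose that $(M,D)$ is ample, and let $\chi$ be a character of $\widehat D$. Extend the character $\chi\circ\varphi_{m,\infty}$ of $D_A$ to a state $\omega_m$ of $A$. By averaging, we may assume that $\omega_m$ is invariant under the circle action $s_f\mapsto zs_f$ provided by (H3).

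If $\mu\ne\nu$, then $\omega_m(s_\mu ns_\nu^*)=0$, since this monomial has nonzero degree or square zero. Also $\omega_m(s_\mu ns_\mu^*)=\omega_m(s_\mu\Phi(n)s_\mu^*)$. So $\omega_m$ takes nonnegative integer values on $\mathcal N_0$, and hence values in $\{0,1\}$.

Along a free ultrafilter, $\varphi_{k,\infty}(a)\mapsto\lim_m\omega_m(\varphi_{k,m}(a))$ defines a state of $\widehat A$ extending $\chi$. It must equal $\chi\circ\widehat\Phi$, where $\widehat\Phi$ is the expectation onto $\widehat D$. As $\chi$ was arbitrary, $\widehat\Phi$ sends the semigroup $\bigcup_k\varphi_{k,\infty}(\mathcal N_0)$ to projections. So the pair is ample. ∎

## 4. Proofs of Theorems A and C

**Lemma 4.1.** Let $E$ be any graph, and let $\mathcal L$ be a set of edges containing all edges of lonely cycles. Let $M\subset C^*(E)$ be generated by all $p_v$, the $s_f$ with $f\in\mathcal L$, and the $e_f=s_fs_f^*$ with $f\notin\mathcal L$. Suppose that $(M,D)$ is a free pair, and that $D$ contains all $p_v$, these $e_f$, and $s_c$ for every cycle $c$ without an exit.

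Then $C^*(E)$ has a C\*-diagonal containing $D$. If $(M,D)$ is ample, this diagonal can be taken to come from an untwisted principal ample groupoid.

*Proof.* Use the generators $s_f$ with $f\notin\mathcal L$. Conditions (H1)–(H3) follow from the Cuntz–Krieger relations and universality.

The Hilbert space $p_vMe_f$ has orthonormal basis $\{s_\alpha e_f\}$, where $\alpha$ runs over the paths in $\mathcal L$ from $v$ to $s(f)$. Comparing dimensions, we may label the letters of type $f$ under $p_v$ by these paths $\alpha f$. Paths of letters then correspond bijectively to paths of $E$ whose last edge is not in $\mathcal L$.

Consider a closed path at the letter $\alpha f$. Squaring it if necessary, write it as $\alpha f\tau$ with $\tau$ nonempty. Since $f\notin\mathcal L$, the vertex $r(f)$ is rich. Let $\sigma,\sigma'$ be distinct first-return paths at $r(f)$. Then $\alpha f\sigma\sigma'\tau$ and $\alpha f\sigma'\sigma\tau$ are distinct closed paths at $\alpha f$ with the same number of letters. So (H4) holds.

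Apply Theorem 3.1. By the general Cuntz–Krieger uniqueness theorem [Sz1], every nonzero ideal of $C^*(E)$ meets $D$ nontrivially. So Lemma 2.1 applies. ∎

**Lemma 4.2.** Let $E$ be row-finite, and let $C^*(E)\otimes\mathcal K\cong C^*(F)\otimes\mathcal K$ be an isomorphism taking vertex projections to vertex projections, up to equivalence. Suppose that $C^*(F)$ has a C\*-diagonal $D$ containing its vertex projections.

Then every $A\in\mathcal C$ stably isomorphic to $C^*(E)$ has a C\*-diagonal containing any prescribed increasing approximate unit $(a_n)$ of projections. If the model given by $D$ is ample and untwisted, so is the one for $A$.

*Proof.* Every projection of $C^*(E)\otimes\mathcal K$ is equivalent to a finite sum of vertex projections [AMP]. So the projections $a_n-a_{n-1}$, with $a_0=0$, are equivalent to mutually orthogonal projections $d_n\in D\otimes c_0$. Thus $A$ is isomorphic to the hereditary subalgebra generated by the $d_n$, with $a_n$ going to $d_1+\dots+d_n$. On groupoids, this means taking the product with the full equivalence relation on $\mathbb N$ and restricting to an open set of units. ∎

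*Proof of Theorem A.* For graph and ultragraph algebras, real rank zero is equivalent to Condition (K) [KMST]. Let $E$ be a row-finite graph with $C^*(E)$ stably isomorphic to $A$.

(3)⇒(1). Apply Lemma 4.1 with $\mathcal L=\emptyset$ and $D=M$, which is abelian and generated by projections. Then apply Lemma 4.2 with $F=E$. Amenability follows from (Id).

(1)⇒(2) is immediate.

(2)⇒(3). By (Id), every ideal of $A$ is generated by projections. A lonely cycle in $E$ would give a subquotient Morita equivalent to $C(\mathbb T)$ (see §5). Then some ideal of $A$ would have a nonzero projectionless quotient, which is impossible. ∎

*Proof of Theorem C.* A nonunital Kirchberg algebra is the stabilization of a unital one. So it suffices to treat a unital algebra, with invariant $(K_0,[1],K_1)=(G_0,g,G_1)$.

UCT Kirchberg algebras with free $K_1$ belong to $\mathcal C$ [Sz2]. Take unital ones $B_0,B_1,B_2$ with invariants $(G_0,g,0)$, $(G_1,0,0)$ and $(0,0,\mathbb Z)$. By the Künneth theorem, $B=B_0\oplus(B_1\otimes B_2)$ has invariant $(G_0,g,G_1)$. By Theorem A, $B=C_r^*(H)$ with $H$ principal and ample.

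Let $\pi$ be a countable sum of orbit representations of $H$, on $\ell^2(\Omega)$, which is faithful and has infinite multiplicity. Let $A$ be the Toeplitz–Pimsner algebra of $\ell^2(\Omega)\otimes B$ with left action $\pi\otimes1$. It is universal for a unital copy of $B$ and isometries $t_\omega$, $\omega\in\Omega$, with orthogonal ranges and
$$bt_\omega=\sum_{\omega'}\pi(b)_{\omega'\omega}t_{\omega'}.$$
Kumjian [Ku2] proved that $A$ is a Kirchberg algebra and that $B\subset A$ is a $KK$-equivalence. By Kirchberg–Phillips, $A$ is the given algebra.

Put
$$M=B+\overline{\operatorname{span}}\{t_\omega t_{\omega'}^*\},\qquad D=C(H^{(0)})+\overline{\operatorname{span}}\{t_\omega t_\omega^*\}.$$
Compact open bisections act on $\Omega$ by partial permutations, so $(M,D)$ is an ample free pair.

The algebra $A$ is generated by $M$ and the single isometry $s=t_{\omega_0}$. Conditions (H1) and (H2) are clear. For (H3), send $t_\omega$ to $t_\omega t_{\omega_0}^*s'$. There are infinitely many letters and every word is a path, so (H4) holds. Since $A$ is simple, Theorem 3.1 and Lemma 2.1 give a principal ample model. Its compact unit space has no isolated points, because $A$ has no minimal projections. ∎

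## 5. Obstructions

*Proof of Theorem B, (1)⇒(2).* Write $A=C_r^*(G,\Sigma)$ with $G$ principal. By (Id), the ideals $I\subset I'$ correspond to open invariant sets $U\subset U'$. The quotient $I'/I$ is the algebra of the reduction to $Z=U'\setminus U$.

This algebra has continuous trace. By Muhly–Williams [MW], the principal groupoid $G|_Z$ is therefore proper, and its orbit space is the spectrum $\mathbb T$. Since $G|_Z$ is also étale, the orbit map $Z\to\mathbb T$ is a local homeomorphism.

Choose an open set $Y\subset Z$ mapped homeomorphically onto a proper open arc. Then $C_0(Y)$ is a full hereditary subalgebra of the ideal of $I'/I$ over that arc. So $K_1(C_0(Y))\to K_1(I'/I)$ is an isomorphism.

The extension
$$0\to C_0(U)\to C_0(U\cup Y)\to C_0(Y)\to0$$
maps into $0\to I\to I'\to I'/I\to0$. By naturality, every index class in $K_0(I)$ comes from some $\xi\in K_0(C_0(U))$ that vanishes in $K_0(C_0(U\cup Y))$. Such a class has rank zero at every point of $U$. A densely finite lower semicontinuous trace on $I$ restricts to a Radon measure on $U$. Its value on $\xi$ is the integral of the rank, which is zero. ∎

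*Proof of Theorem B, (2)⇒(3).* Condition (2) is Morita invariant, so take $A=C^*(E)$. Let $c$ be a lonely cycle at $v$. Let $T$ be the hereditary set generated by the ranges of its exits. It is disjoint from $c$ and contains $H_c$.

Let $I$ be the ideal generated by $T$, and $I'$ the ideal generated by $p_v$. The full corner $p_v(I'/I)p_v$ is $C(\mathbb T)$, generated by the image of $s_c$. The index of this unitary is $\pm[q]$, where $q=p_v-s_cs_c^*$. The projection $q$ is equivalent to $\bigoplus_fp_{r(f)}$, summed over the exits, so it is full in $I$. A tracial state on $qIq$ would extend to a densely finite lower semicontinuous trace on $I$. So by (2), $qIq$ has no tracial state.

Suppose that (D) fails at $c$. In the graph $E_T$ on the vertex set $T$, the saturation of $H_c$ is then proper. Since $T$ is generated by finitely many vertices, $H_c$ lies in a maximal proper saturated hereditary subset $H$ of $T$.

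The quotient graph $E_T\setminus H$ is cofinal and has no rich vertex. So it is acyclic, or its only cycle has no exit. Its algebra is accordingly AF or Morita equivalent to $C(\mathbb T)$. Now $qIq$ is unital and Morita equivalent to $C^*(E_T)$. Its corresponding nonzero quotient has a tracial state, a contradiction. ∎

The next example shows that the twist in Theorem B cannot be dropped. Anti-automorphisms are used in a related way in [X2].

**Proposition 5.1.** Let $E$ have vertices $v,w,z$, one loop at $v$, two loops at $w$, and edges $v\to w\to z$. Then $E$ satisfies (D), but $C^*(E)\not\cong C_r^*(G)$ for every principal groupoid $G$.

*Proof.* The only lonely cycle is the loop $c$ at $v$, and its exit ends at the rich vertex $w$. So (D) holds.

Let $J\subset I$ be the ideals generated by $p_z$ and $p_w$. Then $J\cong\mathcal K$ and $C^*(E)/I=C(\mathbb T)$. Moreover $K_0(I)\cong\mathbb Z$ is generated by $[p_z]=-[p_w]$.

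Suppose that $C^*(E)=C_r^*(G)$ with $G$ principal. Complex conjugation of functions defines a conjugate-linear $*$-automorphism $j$. By (Id), it preserves all ideals. As $j(p_z)$ is a minimal projection of $J$, the map $j$ acts trivially on $K_0(I)$.

A diagonal in the commutative quotient is the whole quotient. So $j$ induces $a\mapsto a^*$ on $C(\mathbb T)$. The isometry $S=s_c+p_w+p_z$ has defect class $[p_w]$, and $j(S)$ is an isometry lifting the inverse of the image of $S$. Their indices are opposite, so $j_*[p_w]=-[p_w]$. This is a contradiction. ∎

## 6. Condition (D) is sufficient

Call a vertex *special* if it emits infinitely many loops and exactly one other edge. We first change the graph so that lonely cycles exit only to special vertices. We then realize their indices by Bott elements in a diagonal.

### 6.1. Changing the graph

A *block* is a graph consisting of one rich strongly connected component $C$ and a set of sinks. We require that each sink receives an edge from $C$, and that each infinite emitter carries infinitely many loops.

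A block satisfies (K) and has no breaking vertices. So its sinks generate the largest proper ideal of its algebra, and this ideal is a direct sum of copies of $\mathcal K$. The projections $p_v$ with $v\in C$ are full and properly infinite. Recall that full properly infinite projections with the same $K_0$-class are equivalent [Cu].

**Lemma 6.1.** For every block $F$ there is a block $F'$, with stably isomorphic algebra, such that each element of $K_0(C^*(F'))$ is the class of infinitely many special vertices.

*Proof.* Let $(\xi_j^+,\xi_j^-)_{j\ge0}$ list, each infinitely often, all pairs of finite sums of vertices of $F$ in which $\xi_j^+$ involves a vertex of $C$. Add vertices $y_j,w_j,u_{j,n}$ for $j,n\ge0$, with the following edges:

- $y_j$ has two loops and an edge to each term of $\xi_j^+$;
- $u_{j,0}$ has a loop and an edge to each of $w_j$, $y_j$ and the terms of $\xi_j^-$;
- $u_{j,n+1}$ has a loop and an edge to $u_{j,n}$;
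- each $w_j$ has infinitely many loops;
- $w_j$ has an edge to $w_0$ for $j\ge1$, and $w_0$ has an edge to every $u_{j,n}$;
- one vertex of $C$ emits an additional edge, to $u_{0,0}$.

The result is a block $F'$, in which $w_j$ is special for $j\ge1$.

The K-groups of a graph algebra are the kernel and cokernel of the map $\partial v=\sum_{s(f)=v}r(f)-v$, defined on the free abelian group on the regular vertices. Here
$$\partial y_j=y_j+\xi_j^+,\qquad\partial u_{j,0}=w_j+y_j+\xi_j^-,\qquad\partial u_{j,n+1}=u_{j,n}.$$
These elements form a basis of a complement to the span of the old vertices. So the complex of $F$ is the quotient of the complex of $F'$ by an acyclic subcomplex. The quotient map is the identity on the sinks, and the same statement holds after deleting the sinks.

By [CET], the six-term sequences of the two largest proper ideals are therefore isomorphic, by the identity on the ordered $K_0$-group of the ideal. Eilers and Tomforde [ET, Theorem 4.7] proved that this invariant classifies, up to stable isomorphism, graph algebras whose largest proper ideal is AF. If there are no sinks, use Kirchberg–Phillips.

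Finally, $[w_j]=[\xi_j^+]-[\xi_j^-]$. These differences take each value in $K_0$ infinitely often. ∎

**Lemma 6.2.** Let $E$ be row-finite and satisfy (D). There are a graph $F$ and an isomorphism $C^*(E)\otimes\mathcal K\cong C^*(F)\otimes\mathcal K$, taking vertex projections to vertex projections up to equivalence, such that:

- every lonely cycle of $F$ is a loop at a regular vertex;
- all exits of these loops end at special vertices, and no two end at the same vertex.

*Proof.* We use two moves.

*Move 1.* Suppose that every infinite emitter carries infinitely many loops. Partition the vertices into the rich components and the set of all remaining vertices. For each part $C$, form a graph $F_C$ from $C$ and the edges it emits, replacing each outside endpoint $r$ by a new sink $\bar r$.

Joining every $\bar r$ to $r$ by one edge gives a graph whose algebra contains the original algebra as a full corner. So the stabilized graph algebra is obtained from $\bigoplus_CC^*(F_C)\otimes\mathcal K$ by universally adjoining partial isometries that implement $p_{\bar r}\sim p_r$. This construction depends only on the Murray–von Neumann classes of the projections involved.

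For each rich $C$, replace the block $F_C$ by a block $F_C'$ from Lemma 6.1. The stable isomorphism preserves the largest proper ideal, so it matches the classes of the sinks bijectively. It sends $p_v$, for $v\in C$, to a full properly infinite projection. That projection is equivalent to $p_{\kappa(v)}$ for some special vertex $\kappa(v)$. Put $\kappa(v)=v$ for non-rich $v$, and reglue by identifying the sink corresponding to $\bar r$ with $\kappa(r)$.

This gives a graph with stably isomorphic algebra. Non-rich vertices keep their edges, with ranges moved by $\kappa$. The new component $C'$ emits an edge to $\kappa(r)$ whenever $C$ emitted one to $r\notin C$. Lemma 6.1 also gives:

**(∗)** Let $v\in C'$, and let each of $r_1,\dots,r_m$ lie in $C'$ or receive an edge from $C'$. Then $p_v\oplus p_{r_1}\oplus\dots\oplus p_{r_m}\sim p_w$ for infinitely many special $w\in C'$. The equivalence uses only vertex projections and edges emitted by $C'$.

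*Move 2* (compare [ERS]). Suppose that $w$ carries infinitely many loops, and let $\mu$ be a path without loop edges from $w$ to $r\neq w$. Reserve loops $l_1,l_2,\dots$ at $w$ and put $P=s_\mu s_\mu^*$. Replace the generators $s_{l_n}$ by
$$s_{l_n}(p_w-P)+s_{l_{2n-1}}P\qquad\text{and}\qquad s_{l_{2n}}s_\mu.$$
This is an invertible change of Cuntz–Krieger generators. Its effect on the graph is to add infinitely many edges from $w$ to $r$. By reserving disjoint families of loops, we can perform countably many such moves at once.

*The construction.* Choose a base vertex $v_c$ on each lonely cycle $c$ of $E$. Expand $p_{v_c}$ repeatedly by the Cuntz–Krieger relation, stopping each path when it returns to $v_c$ or enters $H_c$. By (D) and König's lemma, this process terminates. The intermediate vertices lie on $c\setminus\{v_c\}$ or on no cycle. We obtain a finite list $L_c$ of vertices of $H_c$ with
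$$\bigoplus_{s(f)=v_c}p_{r(f)}\ \sim\ p_{v_c}\oplus\bigoplus_{r\in L_c}p_r.\tag{5}$$
This equivalence uses only the relations at non-rich vertices that are not base vertices.

Every entry of $L_c$ is reachable from a rich vertex reachable from $c$, and every such rich vertex is reachable from an entry of $L_c$. Since the list is finite, every entry is reachable from a *rich entry*.

Apply Move 1. Use Move 2 to give each rich component edges to all outside vertices reachable from it. Then apply Move 1 again, and call the result $E'$. Relation (5) persists, with the lists transported by the maps $\kappa$. Now every entry of $L_c$ lies in, or receives an edge from, the component of a rich entry.

Let $E^-$ be $E'$ with all edges emitted by base vertices deleted. Grouping the entries of $L_c$ and applying (∗) gives
$$\bigoplus_{s(f)=v_c}p_{r(f)}\ \sim\ p_{v_c}\oplus p_{w_{c,1}}\oplus\dots\oplus p_{w_{c,m_c}}\quad\text{over }C^*(E^-).\tag{6}$$
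The special vertices $w_{c,i}$ are reachable from $c$, and can be chosen all distinct.

The algebra $C^*(E')$ is obtained from $C^*(E^-)$ by universally adjoining, for each $c$, a row partial isometry from the left side of (6) to $p_{v_c}$. Using the right side instead gives an isomorphic algebra. This is $C^*(F)$, where $v_c$ emits one loop and one edge to each $w_{c,i}$. No edge of the latter kind leads back to $v_c$. So the lonely cycles of $F$ are exactly the new loops. ∎

### 6.2. A Bott element in the diagonal

Let $P\in M_2(C(S^2))$ be the Bott projection, and put $\beta=[P]-1\in K^0(S^2)$.

**Lemma 6.3.** There are a C\*-diagonal $D_R$ in $R\cong\mathcal O_\infty$ and a unital $*$-homomorphism $\iota:C(S^2)\to D_R$ such that $\iota_*\beta=[1_R]$ in $K_0(R)$.

*Proof.* Let $O$ be the unital UCT Kirchberg algebra with invariant $(\mathbb Z,0,0)$. Write $1_O=p_++p_-$ with $[p_\pm]=\pm1$. By Lemmas 4.1 and 4.2, $O$ has a diagonal containing $p_\pm$.

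Give $R_k=C(S^2)\otimes O^{\otimes k}$ the tensor product diagonal. Choose a sequence $(z_k)$ in $S^2$ all of whose tails are dense. Define $R_k\to R_{k+1}$ by
$$a\longmapsto a\otimes p_++a(z_k)\otimes p_-.$$
These maps preserve diagonals and normalizers, so the limit $(R_\infty,D_\infty)$ is a free pair. The point evaluations make $R_\infty$ simple. It is purely infinite, nuclear and satisfies the UCT, since the $R_k$ with $k\geq1$ have these properties.

On $K_0(R_k)\cong K^0(S^2)$, the connecting map is $\xi\mapsto\xi-\operatorname{rank}\xi$. Thus $K_0(R_\infty)=\mathbb Z\beta$, $[1]=0$ and $K_1(R_\infty)=0$.

Regard $P$ as an element of $M_2(D_\infty)$. Put $R=PM_2(R_\infty)P$ and $D_R=PM_2(D_\infty)P$. Then $[1_R]=\beta$, so $R\cong\mathcal O_\infty$. The algebra $D_R$ is abelian because $P$ has rank one.

If $\xi,\zeta$ are columns of $P$ and $n$ is a free normalizer of $D_\infty$, then $\xi n\zeta^*$ is a free normalizer of $D_R$. So $(R,D_R)$ is a free pair, and $D_R$ is a diagonal by Lemma 2.1. Put $\iota(f)=fP$. Then $\iota_*\beta=\beta(1+\beta)=\beta=[1_R]$. ∎

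### 6.3. Proof of Theorem B, (3)⇒(1)

Take $F$ from Lemma 6.2. Let $\mathcal L$ consist of the lonely loops, their exits, and the loops at the ranges of those exits. By Lemmas 4.1 and 4.2, it suffices to find a free pair $(M,D)$ as in Lemma 4.1.

The algebra $M$ is a direct sum of commutative algebras and one algebra $M_c$ for each lonely loop $c$ with exits. We put the commutative summands into $D$. These include the summand $C(\mathbb T)$ of each loop without an exit.

Fix a lonely loop $c$ at $v$, with exits $g_i:v\to w_i$ for $1\le i\le m$. Let $e_i$ be the range projection of the non-loop edge emitted by $w_i$. Let $B_i$ be generated by $e_i$ and the loops at $w_i$, and put $B=\bigoplus_iB_i$. Then $M_c$ is generated by $B$, $s_c$ and the $s_{g_i}$. We need a free pair in $M_c$ whose abelian algebra contains $p_v$, the $p_{w_i}$ and the $e_i$.

**A free pair in $B$.** The algebra $B_i$ is $\mathcal O_\infty+\mathcal K$ in the Fock representation, with $e_i$ of rank one. Let $\pi$ be an orbit representation of the pair $(R,D_R)$ on $\ell^2(\Omega)$. In it, normalizers act as weighted partial permutations.

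By Voiculescu's theorem, $B_i\cong\pi(R)+\mathcal K$. After a unitary conjugation, $e_i\in c_0(\Omega)$. The subalgebra $\pi(D_R)+c_0(\Omega)$ gives a free pair in $B_i$. Summing over $i$, we obtain a free pair $(B,D_B)$ with $p_{w_i},e_i\in D_B$. We also obtain a unital map $\iota:C(S^2)\to D_B$ with $\iota_*\beta=[1_B]$ in $K_0(B)$.

**Replacing the shift by a normal operator.** Put $t=\sum_is_{g_i}$. Then $t^*t=1_B$ and $tt^*=p_v-s_cs_c^*$. The partial isometries $s_c^nt$ give an identification
$$M_c=C^*(S)+\mathcal K\big(\ell^2(B)\oplus B\big).$$
Here $S$ is the unilateral shift on the Hilbert module $\ell^2(B)$, and $p_v$ is the projection onto that summand.

Identify $S^2$ minus a point with the open unit disc $\mathbb D$, and put
$$X=\overline{\iota(C_0(\mathbb D))B}\ \oplus\ \ell^2(B).$$
By Kasparov's stabilization theorem, $X\cong\ell^2(B)$. Define a normal operator $T=z\oplus\Delta$ on $X$. Here $z$ is the coordinate function of the disc. The operator $\Delta$ is a scalar diagonal unitary whose entries are dense in $\mathbb T$, each repeated infinitely often.

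The operator $T$ is unitary modulo $\mathcal K(X)$. By naturality of the index map for
$$0\to C_0(\mathbb D)\to C(\overline{\mathbb D})\to C(\mathbb T)\to0,$$
its index is $\pm\iota_*\beta=\pm[1_B]$. Replacing $z$ by $\bar z$ if necessary, we may assume that $T$ and $S$ have the same index. They then define the same class in
$$\operatorname{Ext}\big(C_0(\mathbb T\setminus\{1\}),B\big)\cong K_0(B).$$

The trivial extension defined by $\Delta$ is absorbing, by Kasparov's absorption theorem [Bl, §15.12]. The extension defined by $T$ absorbs it by construction. So does the one defined by $S$, by Brown–Douglas–Fillmore theory applied to the scalar shift. Absorbing extensions with the same class are unitarily equivalent. Hence some unitary $\ell^2(B)\to X$ carries $S$ to a compact perturbation of $T$. This gives
$$M_c\cong C^*(1_X,T)+\mathcal K(X\oplus B),$$
by an isomorphism that fixes $B$ and sends $p_v$ to $1_X$.

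**A free pair in $M_c$.** Put
$$D_0=\overline{\iota(C_0(\mathbb D))D_B}\ \oplus\ c_0(\mathbb N,D_B)\ \oplus\ D_B,\qquad D_c=C^*(1_X,T)+D_0.$$
The algebra $D_c$ is abelian and has $D_0$ as an ideal. It contains all the required projections.

We may view $D_0$ as an ideal of $c_0\otimes D_B$. Then $\mathcal K(X\oplus B)$ is the hereditary subalgebra of $\mathcal K\otimes B$ that it generates. Since $(\mathcal K\otimes B,\,c_0\otimes D_B)$ is a free pair, this subalgebra is densely spanned by $D_0$ and the elements $dnd'$, where $d,d'\in D_0$ and $n$ is a free normalizer.

These elements have square zero. They normalize $D_c$ because $D_0$ is an ideal of $D_c$. Since $M_c=D_c+\mathcal K(X\oplus B)$, the pair $(M_c,D_c)$ is free. This completes the proof of Theorem B. ∎
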